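\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Minimal non-compact extensions of minimal homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}{\mathcal}
\newcommand{\Tf}{\mathbf T_f}
\newcommand{\one}{\mathbf 1_G}
\DeclareMathOperator{\GL}{GL}

\begin{document}\allowdisplaybreaks\frenchspacing

\begin{abstract}
We study skew products over a minimal homeomorphism which have a non-compact fibre and only dense orbits.
We show that they do not exist if the fibre is a locally compact group, and we characterise the connected, locally path connected Polish groups for which they do exist.
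Over every minimal rotation of a torus we construct a real analytic minimal extension by isometries of Hilbert space, which answers a question of Coronel, Navas and Ponce.
Our main result is its linear counterpart: for every rationally independent vector of at least two frequencies there is a quasi-periodic linear differential equation on Hilbert space, with arbitrarily small entire coefficients, all of whose non-zero solutions are dense.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question whether \emph{all} orbits of a skew product can be dense although its fibre is not compact.
The generic orbit closures of recurrent extensions of minimal rotations were described by Atkinson \cite{A} for the group $\R^d$, by Greschonig and Hab\"ock \cite{GH} for nilpotent groups, and by Hab\"ock and Kulagin \cite{HK} for further Lie groups.
Extensions with some dense orbits exist even for Banach spaces as fibres \cite{S}.
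The results on minimality, however, have been negative.
Besicovitch \cite{B} showed that a real extension is never minimal, and Coronel, Navas and Ponce \cite{CNP} proved the same for extensions by isometries of $\R^d$ over a locally homogeneous base.
They expected this to persist for proper CAT(0) spaces, and they asked whether there is a minimal extension by isometries of an infinite dimensional Hilbert space \cite[Section 1.3]{CNP}.
We shall see that there is one, and moreover that a linear quasi-periodic equation
\[
\dot v=A(t\omega)\,v
\]
on Hilbert space can have the property that every non-zero solution is dense.

Throughout, $T$ is a minimal homeomorphism of an \emph{infinite} compact metric space $X$.
Thus $X$ is uncountable, there are no periodic points, and every forward orbit enters a given nonempty open set within a bounded time.
A continuous map $f$ from $X$ into a metrisable group $G$ generates a \emph{cocycle}, which is determined by
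\[
f(1,x)=f(x)\quad\text{and}\quad f(m+n,x)=f(n,T^mx)\cdot f(m,x)\qquad(m,n\in\Z).
\]
If $G$ acts continuously on a space $Y$, then the \emph{skew product} on $X\times Y$ is given by
\[
\Tf(x,y)=(Tx,f(x)y).
\]
Unless another space is named, $Y$ is the group $G$ with the action by left translations.
In this case $\Tf$ commutes with the right translations $(x,g)\mapsto(x,g)h=(x,gh)$.

\begin{defi}
A nonempty closed $\Tf$-invariant set is \emph{minimal} if each two-sided orbit in it is dense in it.
The cocycle $f$ is \emph{minimal} if $X\times G$ is a minimal set.
\end{defi}

\begin{rem}\label{r:fibre}
If the closure of a forward orbit contains a fibre $\{x\}\times Y$, then it contains the fibres over the forward orbit of $x$, and hence it is all of $X\times Y$.
The same holds for flows.
One is therefore led to the limits of $f(n_j,x)$ along return times $T^{n_j}x\to x$, which form the semigroup $P_x(f)$ of \cite{GH}.
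It is shown there that $P_x(f)$ equals the local essential range for a residual set of points.
For minimality we have to control it at every point.
\end{rem}

The obstructions in the next two sections rest on the following way of closing up an orbit segment.

\begin{lem}\label{l:closing}
Let $C\subseteq X\times G$ be a minimal set which projects onto $X$, and let $(x_m,g_m)=\Tf^m(x_0,g_0)$ be an orbit in $C$.
For every $N\geq1$ and every symmetric neighbourhood $V$ of $\one$ there is a finite set $I\subseteq\Z$ containing $0$ so that
\[
g_{m+n}\in V\cdot\{g_{m'}:m'\in I\}\quad\text{for all } m\in I\text{ and }|n|\leq N.
\]
\end{lem}

\begin{proof}
If $(x_0,g_0)$ were isolated in $C$, then every orbit in $C$ would pass through it and $C$ would be countable, which is impossible.
Hence $(x_p,g_p)\to(x_0,g_0)$ along a sequence with $|p|\to\infty$.
By continuity we can fix $p$ with $|p|\geq N$ and $g_{p+j}\in Vg_j$ for $|j|\leq N$.
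Let $I$ consist of the integers from $0$ to $p$.
If $m+n\notin I$, then $m+n$ is one of the two numbers $j$ and $p+j$ for some $|j|\leq N$, and the other one belongs to $I$.
\end{proof}

In Section \ref{s:lc} we prove that for a locally compact second countable (l.c.s.) group every minimal set which projects onto $X$ is compact.
This extends the theorems of \cite{B} and \cite{CNP} to isometries of any proper metric space, without a homogeneity assumption on $X$.
In Section \ref{s:polish} we give a necessary and sufficient condition for a connected, locally path connected Polish group to admit minimal cocycles.
For nilpotent groups it says that Besicovitch's obstruction is the only one.
Section \ref{s:hilbert} contains the main result, Theorem \ref{t:linear} on linear equations, and the answer to the question of \cite{CNP}.
Both examples are analytic, and they exist for all rationally independent frequencies, including Diophantine ones.

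The closest results on the linear side concern single operators.
Read \cite{R} constructed an operator on $\ell^1$ for which every non-zero vector has a dense orbit, and Grivaux and Roginskaya \cite{GR} constructed Hilbert space operators for which the exceptional vectors form a very small set.
Whether there can be no exceptions on Hilbert space is the invariant subset problem.
Theorem \ref{t:linear} solves its quasi-periodic version, but it says nothing about a single operator.
Minimal homeomorphisms of Hilbert manifolds, with no requirement of linearity or isometry, were constructed by Fathi \cite{F}.

Our existence proofs use the conjugation method of Anosov and Katok \cite{AK} in the Baire category form of Fathi and Herman \cite{FH} and of Glasner and Weiss \cite{GW}.
The use of resonant constant rotations is familiar from the theory of almost reducibility (cf.\ \cite{E}), and the approximation of Euclidean motions by rotations of a large sphere is the contraction of In\"on\"u and Wigner \cite{IW}.
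The key step for linear equations, Lemma \ref{l:scales}, is modelled on the averaging over many scales which underlies the homogeneity theorem of Connes and St\o rmer \cite{CS} and the embezzling states of van Dam and Hayden \cite{DH}.

\section{Minimal cocycles in locally compact groups}\label{s:lc}

We need the following part of the structure theorem \cite[Theorem 2.1]{GH}.
If $G$ is l.c.s.\ and $C\subseteq X\times G$ is an orbit closure which projects onto $X$, then $H=\{h\in G:Ch=C\}$ is a closed subgroup and the image of $C$ in $X\times G/H$ is compact.

\begin{theo}[Minimal surjective orbit closures]\label{t:lc}
Let $f$ be a cocycle with values in a l.c.s.\ group $G$.
Then every minimal set $C\subseteq X\times G$ which projects onto $X$ is compact.
In particular, $f$ can be minimal only if $G$ is compact.
\end{theo}

\begin{proof}
Choose a compact set $K\subseteq G$ with $C\subseteq X\times KH$, a relatively compact open set $U\supseteq K$, and a compact symmetric neighbourhood $V$ of $\one$.
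Let $(x_m,g_m)$ be an orbit in $C$ and write $g_m=k_mh_m$ with $k_m\in K$ and $h_m\in H$.
The points $(x_m,k_m)$ belong to the compact set $C_K=C\cap(X\times K)$.
The sets
\[
D=H\cap\overline U^{\,-1}VK,\qquad Q=H\cap K^{-1}\big(f(X)\cup f(X)^{-1}\big)K,\qquad S=QD
\]
are compact, and we have $\one\in D$ and $h_{m\pm1}\in Qh_m$.

By minimality there is an $N$ so that every point of the compact set $C_KS^{-1}\subseteq C$ enters $X\times U$ at some time $|n|\leq N$.
For the point $(x_m,k_ms^{-1})$ with $s\in S$ this means that $g_{m+n}h_m^{-1}s^{-1}\in U$, that is, $sh_m\in U^{-1}g_{m+n}$.
Take $I$ from Lemma \ref{l:closing} and put $F=\{h_m:m\in I\}$.
Then $SF\subseteq U^{-1}VKF$, and since $S$ and $F$ lie in $H$ it follows that
\[
Q\cdot DF=SF\subseteq DF.
\]
As $h_0\in DF$, all $h_m$ belong to the compact set $DF$.
Thus the orbit is relatively compact.
\end{proof}

Recall that a metric space is \emph{proper} if its closed balls are compact.
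By the Arzel\`a--Ascoli theorem its isometry group, with the topology of pointwise convergence, is then l.c.s.\ and acts properly.

\begin{cor}\label{c:proper}
No extension of $T$ by isometries of an unbounded proper metric space $Y$ is minimal.
\end{cor}

\begin{proof}
Suppose that $X\times Y$ is minimal, and let $G$ be the isometry group of $Y$.
For a fixed $y_0\in Y$ the map $\pi(x,g)=(x,gy_0)$ is proper and intertwines the two skew products.
Every nonempty closed invariant subset of $X\times G$ is therefore mapped onto $X\times Y$, and in particular it meets one fixed compact fibre of $\pi$.
Zorn's lemma now yields a minimal set $C\subseteq X\times G$ with $\pi(C)=X\times Y$.
By Theorem \ref{t:lc} the set $C$ is compact, which is a contradiction.
\end{proof}

\section{Minimal cocycles in Polish groups}\label{s:polish}

Without local compactness, Lemma \ref{l:closing} only forces the following condition.

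\begin{defi}
A topological group $G$ has the \emph{closing property} if for every compact set $S\subseteq G$ and every neighbourhood $V$ of $\one$ there is a nonempty finite set $F\subseteq G$ with $SF\subseteq VF$.
\end{defi}

It suffices to test finite sets $S$, because a compact set is covered by finitely many right translates of any neighbourhood of $\one$.

\begin{theo}[Existence of minimal cocycles]\label{t:polish}
For a connected and locally path connected Polish group $G$ the following are equivalent:
\begin{enumerate}
\item Some system $(X,T)$ admits a minimal cocycle with values in $G$.
\item Every system $(X,T)$ admits a cocycle with values in $G$ for which all forward orbits are dense in $X\times G$.
\item $G$ has the closing property.
\end{enumerate}
\end{theo}

For the proof we have to replace the finite set $F$ by a path.

\begin{lem}\label{l:path}
Let $G$ be a connected and locally path connected group with the closing property.
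For every compact set $S$ and every neighbourhood $V$ of $\one$ there is a path $c\colon[0,1]\to G$ whose image $F$ satisfies $SF\subseteq VF$.
\end{lem}

\begin{proof}
Choose a neighbourhood $V_1$ of $\one$ with $V_1^3\subseteq V$ and a finite set $S_0$ with $S\subseteq V_1S_0$.
Choose a path connected open neighbourhood $V_2\subseteq V_1$ of $\one$ with $sV_2s^{-1}\subseteq V_1$ for $s\in S_0$.
Let $P$ be the image of a path through $\one$ and all points of $S_0$, and let $F_0$ be a nonempty finite set with $PF_0\subseteq V_2F_0$.
Fix a path component of $V_2F_0$.
It has the form $V_2F_1$ with $F_1\subseteq F_0$, and it contains $Pg$ for every $g\in F_1$.
If $F$ is the image of a path in $V_2F_1$ through all points of $F_1$, then
\[
SF\subseteq V_1S_0V_2F_1\subseteq V_1^2S_0F_1\subseteq V_1^2V_2F_1\subseteq VF.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:polish}]
Clearly (2) implies (1).
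Suppose that $f$ is minimal, let $S$ be compact and let $V$ be a symmetric open neighbourhood of $\one$.
Since $X\times S$ is compact, there is an $N$ so that for all $x\in X$ and $s\in S$ we have $f(n,x)\in Vs$ for some $|n|\leq N$.
In the notation of Lemma \ref{l:closing} this gives $sg_m\in Vg_{m+n}$.
Hence $F=\{g_m:m\in I\}$ satisfies $SF\subseteq V^2F$, and (3) follows.

Now assume (3).
For a continuous map $b\colon X\to G$ let $f_b(x)=b(Tx)b(x)^{-1}$.
The closure $\mc B$ of the set of these coboundaries in the completely metrisable space $C(X,G)$ is a Baire space.
For nonempty open sets $\mc O\subseteq X$ and $W\subseteq G$ let $\mc G(\mc O,W)$ consist of those $f\in\mc B$ for which every $x\in X$ admits an $n\geq1$ with $T^nx\in\mc O$ and $f(n,x)\in W$.
This set is open because $X$ is compact.
It suffices to show that it is dense, since then we may intersect over countable bases of $X$ and $G$.

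Fix $b$, a point $x_0\in\mc O$ and an element $w\in W$.
After shrinking $\mc O$ around $x_0$ we find a symmetric neighbourhood $V$ of $\one$ with
\begin{equation}\label{e:V}
b(y)\,V^2\,b(x_0)^{-1}w\subseteq W\quad\text{for all }y\in\mc O.
\end{equation}
Let $c$ be the path which Lemma \ref{l:path} provides for $V$ and $S=b(x_0)^{-1}w\,b(X)$.
Given $q\geq1$, choose a continuous function $\rho\colon X\to[0,1]$ with $\rho(x_0)=1$ so that the functions $\rho\circ T^{-j}$, $|j|\leq q$, have disjoint supports, and put
\[
\theta=\sum_{|j|\leq q}\big(1-|j|/q\big)\,\rho\circ T^{-j},\qquad b'=b\cdot(c\circ\theta).
\]
Then $|\theta\circ T-\theta|\leq1/q$, and therefore $f_{b'}\to f_b$ as $q\to\infty$.

The function $\theta$ takes all the values $0,1/q,\dots,1$, and every forward orbit enters $\mc O$ within a time which does not depend on $q$.
For large $q$ it follows that every $t\in[0,1]$ admits a point $y\in\mc O$ with $c(\theta(y))\in Vc(t)$.
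Let $x\in X$ and $s=b(x_0)^{-1}w\,b(x)$.
By the choice of $c$ there is a $t$ with $c(t)\in Vs\,c(\theta(x))$, and the corresponding point $y$ satisfies
\[
b'(y)b'(x)^{-1}\in b(y)\,V^2s\,b(x)^{-1}\subseteq W
\]
by (\ref{e:V}).
The points $y\in\mc O$ with $b'(y)b'(x)^{-1}\in W$ thus form a nonempty open set, which contains some $T^nx$ with $n\geq1$.
Hence $f_{b'}\in\mc G(\mc O,W)$.
\end{proof}

\begin{theo}[Nilpotent groups]\label{t:nil}
A connected and locally path connected nilpotent Polish group $G$ admits minimal cocycles if and only if every continuous homomorphism $G\to\R$ is trivial.
\end{theo}

\begin{proof}
We show for any connected nilpotent Polish group that the stated condition is equivalent to the closing property.
If $\chi\colon G\to\R$ is a non-trivial continuous homomorphism, take $s$ with $\chi(s)>1$ and $V=\{|\chi|<1\}$.
An element at which $\chi$ attains its maximum over a finite set $F$ shows that $sF\not\subseteq VF$.

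Suppose conversely that there is no such $\chi$, and at first let $G$ be abelian and written additively.
A symmetric neighbourhood $V$ of $0$ generates $G$.
If $|\cdot|$ is the associated word length, then $p(g)=\lim_n|ng|/n$ is subadditive and satisfies $p(ng)=|n|p(g)$, so that it extends to a seminorm on the rational vector space $G\otimes\mathbb Q$.
Given $s\in G$, the Hahn--Banach theorem yields a homomorphism $\chi\colon G\to\R$ with $|\chi|\leq p$ and $\chi(s)=p(s)$.
It is bounded on $V$ and thus continuous, whence $p(s)=0$.
Consequently $ns=v_1+\dots+v_n$ for some $n\geq1$ and $v_j\in V$, and the set
\[
F_s=\{js-v_1-\dots-v_j:0\leq j<n\}
\]
satisfies $s+F_s\subseteq V+F_s$.
For a finite set $S$ we can take $F=\sum_{s\in S}F_s$.

We proceed by induction on the nilpotency class.
Let $Z$ be the closure of the last non-trivial term of the lower central series.
This central subgroup is topologically generated by the images of the continuous homomorphisms $g\mapsto[g,h]$, where $h$ runs through the preceding term.
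Hence $Z$, as well as $G/Z$, is connected and has no non-trivial continuous homomorphism to $\R$, and both groups have the closing property.
Given a finite set $S$ and a neighbourhood $V$, we therefore find nonempty finite sets $F_1\subseteq G$ and $S_1\subseteq Z$ with $SF_1\subseteq VF_1S_1$, and then $F_2\subseteq Z$ with $S_1F_2\subseteq(V\cap Z)F_2$.
It follows that $SF_1F_2\subseteq V^2F_1F_2$.
\end{proof}

\begin{rem}
The spaces $L^p[0,1]$ with $0<p<1$ have no non-zero continuous functionals \cite{D}.
Thus every $T$ has a minimal extension $(x,v)\mapsto(Tx,v+f(x))$ on $X\times L^p[0,1]$ if $p<1$, and none if $p\geq1$.
\end{rem}

\section{Minimality of analytic cocycles for minimal rotations}\label{s:hilbert}

From now on $\T=\R/\Z$, $d\geq2$, and $\omega\in\R^d$ is an arbitrary vector with rationally independent coordinates.
Let $\mc H$ be a separable infinite dimensional Hilbert space.
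We denote by $\mc A(\mc H)$ the space of maps from $\T^d$ into the bounded operators on $\mc H$ which extend to entire maps on $\mathbb C^d$, the operators being complexified if $\mc H$ is real.
It is a Fr\'echet space under the suprema of the operator norm on the strips $|\operatorname{Im}z|\leq r$.
Every $A\in\mc A(\mc H)$ generates a cocycle $\Phi_A$ over the minimal flow $x\mapsto x+t\omega$ by
\[
\partial_t\Phi_A(t,x)=A(x+t\omega)\,\Phi_A(t,x),\qquad\Phi_A(0,x)=1.
\]
Its values lie in the group $\GL(\mc H)$ of invertible bounded operators, which carries the norm topology.

\begin{theo}[Linear extensions]\label{t:linear}
Let $\mc H$ be real or complex.
Every neighbourhood of $0$ in $\mc A(\mc H)$ contains a map $A$ with the following property.
For every $x\in\T^d$ and every $s\in\GL(\mc H)$ there are times $t_j\to+\infty$ so that $t_j\omega\to0$ in $\T^d$ and
\[
\Phi_A(t_j,x)\,v\to sv\quad\text{for all }v\in\mc H.
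\]
In particular, for every $x\in\T^d$ and every $v\neq0$ the set
\[
\big\{(x+t\omega,\Phi_A(t,x)v):t\geq0\big\}
\]
is dense in $\T^d\times\mc H$.
\end{theo}

\begin{theo}[Isometric extensions]\label{t:isometric}
Let $\mc H$ be real.
There are arbitrarily small entire maps $\Omega$ and $\rho$ on $\T^d$, with values in the compact skew-adjoint operators and in $\mc H$ respectively, so that for every $x\in\T^d$ and every solution of
\[
\dot v=\Omega(x+t\omega)\,v+\rho(x+t\omega)
\]
the set $\{(x+t\omega,v(t)):t\geq0\}$ is dense in $\T^d\times\mc H$.
\end{theo}

\begin{cor}\label{c:discrete}
Let $T$ be a minimal rotation of a torus $X$ of positive dimension.
There is a real analytic cocycle of affine isometries of the real space $\mc H$ for which every forward orbit is dense in $X\times\mc H$.
There is also a real analytic cocycle in $\GL(\mc H)$ for which every point $(x,v)$ with $v\neq0$ has a dense forward orbit.
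\end{cor}

\begin{proof}
If $Tx=x+\alpha$, apply the theorems to $\omega=(\alpha,1)$ and restrict the time one map to $X\times\{0\}\times\mc H$.
This is the return map to a global cross section, so that dense forward orbits of the flow yield dense forward orbits of the map.
\end{proof}

Both theorems will be derived from the following proposition.

\begin{prop}\label{p:baire}
Let $\mc L$ be a nonempty family of finite dimensional Lie subgroups of $\GL(\mc H)$, and let $\mc W_1,\mc W_2,\dots$ be open subsets of $\GL(\mc H)$.
Suppose that for every $L\in\mc L$, every compact set $S\subseteq L$ and every $i$ there are a group $L'\in\mc L$ containing $L$ and a compact connected subgroup $K\subseteq L'$ with
\begin{equation}\label{e:K}
bKb^{-1}\cap\mc W_i\neq\varnothing\quad\text{for all }b\in S.
\end{equation}
Then every neighbourhood of $0$ in $\mc A(\mc H)$ contains a map $A$, with values in the closure of the union of the Lie algebras of the groups in $\mc L$, so that for all $i,m\geq1$ and every $x\in\T^d$ there is a time $t$ with
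\begin{equation}\label{e:hit}
t>m,\qquad\operatorname{dist}(t\omega,\Z^d)<1/m,\qquad\Phi_A(t,x)\in\mc W_i.
\end{equation}
\end{prop}

\begin{proof}
Call $b\colon\T^d\to\GL(\mc H)$ \emph{elementary} if it is a finite product of maps $x\mapsto c(\langle k,x\rangle)$, where $k\in\Z^d$ and the maps $c$ are continuous homomorphisms from $\T$ into one and the same group $L\in\mc L$.
Then $b$ and $b^{-1}$ are entire.
The map $A_b=(\partial_\omega b)b^{-1}$ has values in the Lie algebra of $L$, and
\[
\Phi_{A_b}(t,x)=b(x+t\omega)b(x)^{-1}.
\]
For $b'(x)=b(x)c(\langle k,x\rangle)$ we obtain
\begin{equation}\label{e:small}
A_{b'}=A_b+\langle k,\omega\rangle\,b\,\dot c(0)\,b^{-1}.
\end{equation}
Thus $A_{b'}\to A_b$ in $\mc A(\mc H)$ as $\langle k,\omega\rangle\to0$, regardless of the size of $k$.
Since $d\geq2$, there are arbitrarily long vectors $k$ for which $\langle k,\omega\rangle$ is arbitrarily small.

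Let $\mc B$ be the closure of $\{A_b:b\text{ elementary}\}$, which is a Baire space containing $0$.
Let $\mc G_{i,m}$ consist of those $A\in\mc B$ for which (\ref{e:hit}) can be solved for every $x$.
This set is open by compactness of $\T^d$, and it remains to prove that it is dense.

Fix an elementary map $b$ and choose $K\subseteq L'$ according to (\ref{e:K}) for $S=b(\T^d)$.
Give $K$ a biinvariant metric.
By compactness of $\T^d$ there is a $\delta\in(0,1/m)$ so that every $x$ admits an element $\kappa_x\in K$ with
\begin{equation}\label{e:delta}
b(y)\,\kappa\,b(x)^{-1}\in\mc W_i\quad\text{if }\operatorname{dist}(y,x)<\delta\text{ and }\operatorname{dist}(\kappa,\kappa_x)<\delta.
\end{equation}
The Lie algebra of $K$ is spanned by generators of circle subgroups, since each of its elements is tangent to a torus.
Some finite product of circle subgroups therefore contains a neighbourhood of the identity.
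As $K$ is compact and connected, we get homomorphisms $c_1,\dots,c_r\colon\T\to K$ with $K=c_1(\T)\cdots c_r(\T)$.
Put
\[
\gamma(x)=c_1(\langle k_1,x\rangle)\cdots c_r(\langle k_r,x\rangle).
\]
Choosing $k_1,\dots,k_r$ one after another and using (\ref{e:small}) each time, we can make $A_{b\gamma}$ as close to $A_b$ as we wish, while $|k_1|$ and all the ratios $|k_{l+1}|/|k_l|$ are as large as we wish.

Let $x\in\T^d$ and $(\sigma_1,\dots,\sigma_r)\in\T^r$.
Starting from $x$, make for $l=1,\dots,r$ a step of length at most $1/|k_l|$ after which $\langle k_l,\cdot\rangle$ equals $\sigma_l$.
The final point $y$ satisfies
\[
\operatorname{dist}(y,x)\leq\sum_l\frac1{|k_l|},\qquad
\operatorname{dist}\big(\langle k_l,y\rangle,\sigma_l\big)\leq\sum_{l'>l}\frac{|k_l|}{|k_{l'}|}.
\]
We may therefore assume that $\gamma$ maps every open ball of radius $\delta$ onto a set which meets every open $\delta$-ball of $K$.
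For every $x$ the points $y$ with $\operatorname{dist}(y,x)<\delta$ and $\operatorname{dist}(\gamma(y)\gamma(x)^{-1},\kappa_x)<\delta$ then form a nonempty open set.
It contains $x+t\omega$ for some $t>m$, and (\ref{e:delta}) shows that $A_{b\gamma}\in\mc G_{i,m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:isometric}]
We identify an affine map $v\mapsto uv+w$ with the operator $(v,z)\mapsto(uv+zw,z)$ on $\mc H\oplus\R$.
Let $e_1,e_2,\dots$ be an orthonormal basis of $\mc H$.
Let $L_n$ be the group of orientation preserving Euclidean motions in the first $n$ coordinates, leaving the other coordinates unchanged, and put $\mc L=\{L_n:n\geq1\}$.
For the $\mc W_i$ we take the open balls in $\GL(\mc H\oplus\R)$ with rational radii around the points of a countable dense subset of $\bigcup_nL_n$.

To verify (\ref{e:K}), choose $n$ so large that $L_n$ contains the given group $L$ and the centre $g$ of $\mc W_i$.
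Let $K$ be the stabiliser in $L_{n+1}$ of the point $p=Re_{n+1}$, which is conjugate to $\mathrm{SO}(n+1)$.
For $b\in S$ the motion $h=b^{-1}gb\in L_n$ satisfies $h(p)=p+h(0)$, where $h(0)\perp p$ and $\|h(0)\|\leq M$ for a constant $M$ independent of $b$ and $R$.
A rotation about $0$ by an angle of at most $M/R$, followed by a translation of length at most $M^2/(2R)$, carries $h(p)$ back to $p$.
If $h'\in L_{n+1}$ denotes this motion, then $h'h\in K$, and
\[
b(h'h)b^{-1}=(bh'b^{-1})\,g\to g\quad\text{as }R\to\infty,
\]
uniformly in $b\in S$.
This proves (\ref{e:K}).

The map given by Proposition \ref{p:baire} has the form $A(x)(v,z)=(\Omega(x)v+z\rho(x),0)$ with $\Omega(x)$ compact and skew-adjoint.
By (\ref{e:hit}) the forward orbit closure of any point $(x,v)$ contains $(x,v+w)$ for every $w$ in the span of the basis.
It thus contains $\{x\}\times\mc H$, and Remark \ref{r:fibre} applies.
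\end{proof}

For linear maps approximation in norm is impossible, because the elements of a compact group have their spectra on the unit circle.
Approximation on finitely many vectors at a time is not sufficient either, since the Baire argument then reaches only a residual set of initial vectors.
To reach all of them we need a bound on the norm of the approximating operator which does not depend on $S$.
The next lemma provides it.
All tensor products are Hilbert tensor products.

\begin{lem}\label{l:scales}
Let $E$ be a finite dimensional real or complex Hilbert space, let $S\subseteq\GL(E)$ be compact, and let $g\in\GL(E)$ satisfy $\|g^{\pm1}\|\leq M$.
For every $\varepsilon>0$ there are a finite dimensional Hilbert space $Z$, a unit vector $\xi\in Z$ and a compact connected subgroup $K\subseteq\GL(E\otimes Z)$ with the following property.
For every $b\in S$ the group $(b\otimes1)K(b\otimes1)^{-1}$ contains an operator $a$ with
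\[
\|a\|<M+1\quad\text{and}\quad\|a(v\otimes\xi)-gv\otimes\xi\|\leq\varepsilon\|v\|\quad\text{for all }v\in E.
\]
\end{lem}

\begin{proof}
Choose $\lambda>1$ with $\lambda M<M+1$ and $6M(\lambda-1)\leq\varepsilon$.
Choose an integer $q\geq1$ so that the singular values of $g$ and of all $b\in S$ lie in $[\lambda^{-q},\lambda^q]$, and then $N\geq q$ so that $\beta=\sqrt{q/N}$ satisfies $6M\beta\leq\varepsilon$.
Let $Z$ have the orthonormal basis $\zeta_{l,\sigma}$, where $|l|\leq N+q$ and $\sigma\in\{+,-\}$, and put
\[
D\zeta_{l,\sigma}=\lambda^l\zeta_{l,\sigma},\qquad\xi=(2N+1)^{-1/2}\sum_{|l|\leq N}\zeta_{l,+}.
\]
Let $K_0$ be the special orthogonal group of $E\otimes Z$ in the real case and its unitary group in the complex case.
We define
\[
K=(1\otimes D)K_0(1\otimes D)^{-1}.
\]

Fix $b\in S$.
By polar decomposition there is an orthonormal basis $(e_j)$ of $E$ so that $b=\tau po$, where $o$ is an isometry, $pe_j=\lambda^{q_j}e_j$ with integers $|q_j|\leq q$, and $\tau e_j=\tau_je_j$ with $1\leq\tau_j<\lambda$.
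Put $\Delta=p\otimes D$ and $\Gamma=\Delta K_0\Delta^{-1}$.
As $o\otimes1$ commutes with $1\otimes D$ and normalises $K_0$, we have
\begin{equation}\label{e:Gamma}
(b\otimes1)K(b\otimes1)^{-1}=(\tau\otimes1)\,\Gamma\,(\tau\otimes1)^{-1}.
\end{equation}
The vectors $e_{j,l,\sigma}=e_j\otimes\zeta_{l-q_j,\sigma}$ with $|l|\leq N$ are orthonormal, and $\Delta e_{j,l,\sigma}=\lambda^le_{j,l,\sigma}$.
Define isometries $J_0,J\colon E\to E\otimes Z$ by
\[
J_0v=v\otimes\xi,\qquad Je_j=(2N+1)^{-1/2}\sum_{|l|\leq N}e_{j,l,+}.
\]
The vectors $Je_j-J_0e_j$ lie in the mutually orthogonal spaces $e_j\otimes Z$, and their squared norms are $2|q_j|/(2N+1)$.
Hence
\begin{equation}\label{e:J}
\|J-J_0\|\leq\beta.
\end{equation}

We use two kinds of elements of $\Gamma$.
For a linear isometry $u$ of $E$, let $\hat u$ act on each of the spaces $\operatorname{span}_j\{e_{j,l,\sigma}\}$ by the matrix of $u$ in the basis $(e_j)$, and as the identity on the orthogonal complement of their sum.
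The number of these spaces is even, so that $\hat u\in K_0$.
Since $\hat u$ commutes with $\Delta$, we obtain
\begin{equation}\label{e:u}
\hat u\in\Gamma\quad\text{and}\quad\hat uJ=Ju.
\end{equation}

Next let $R_j$ be the isometry which maps each vector in the list
\[
e_{j,-N,+},\ \dots,\ e_{j,N,+},\ e_{j,N,-},\ \dots,\ e_{j,-N,-}
\]
to the following one, maps the last vector to the negative of the first, and is the identity on the orthogonal complement.
Its determinant is $1$, and thus $a_j=\Delta R_j\Delta^{-1}\in\Gamma$.
Along this cycle the index $l$ changes by at most one in each step, whence $\|a_j^r\|\leq\lambda^{|r|}$ for all $r\in\Z$.
Moreover $a_j^re_{j,l,+}=\lambda^re_{j,l+r,+}$ whenever $|l+r|\leq N$.
For $|r|\leq q$ the vector $a_j^rJe_j-\lambda^rJe_j$ is therefore a sum of $2|r|$ orthogonal terms, each of norm at most $\lambda^{|r|}(2N+1)^{-1/2}$, and
\begin{equation}\label{e:shift}
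\|a_j^rJe_j-\lambda^rJe_j\|\leq\lambda^{|r|}\beta.
\end{equation}

Write $g=ug_0u'$ with isometries $u,u'$ and $g_0e_j=\mu_je_j$, where $M^{-1}\leq\mu_j\leq M$.
Let $r_j$ be $\log_\lambda\mu_j$ rounded towards zero.
Then $|r_j|\leq q$, $\lambda^{|r_j|}\leq M$ and $|\lambda^{r_j}-\mu_j|\leq(\lambda-1)M$.
Put
\[
a_*=\hat u\,\Big(\prod_ja_j^{r_j}\Big)\,\widehat{u'}\in\Gamma.
\]
Each $a_j$ preserves $e_j\otimes Z$ and is the identity on its orthogonal complement.
Hence $\|a_*\|\leq M$, and (\ref{e:u}) and (\ref{e:shift}) give
\[
\|a_*J-Jg\|\leq M\beta+(\lambda-1)M.
\]
By (\ref{e:Gamma}) the operator $a=(\tau\otimes1)a_*(\tau\otimes1)^{-1}$ belongs to the required group.
It satisfies $\|a\|\leq\lambda M<M+1$ and $\|a-a_*\|\leq2(\lambda-1)M$.
Together with (\ref{e:J}) we conclude that
\[
\|aJ_0-J_0g\|\leq3M\beta+3M(\lambda-1)\leq\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
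Let $\mc L$ consist of the groups $\GL(E)\otimes1$, taken over all isometric factorisations $\mc H=E\otimes\mc H'$ with $E$ finite dimensional.
Fix a countable dense set $Q=\{v_1,v_2,\dots\}$ in $\mc H$.
For integers $M,m\geq1$ and $w_1,\dots,w_m\in Q$ consider the open set
\[
\big\{a\in\GL(\mc H):\|a\|<M+1\text{ and }\|av_j-w_j\|<1/m\text{ for }j\leq m\big\}.
\]
Let $\mc W_1,\mc W_2,\dots$ be those of these sets which contain an operator $s$ with $\|s^{\pm1}\|\leq M$.

We verify (\ref{e:K}) for $L=\GL(E)\otimes1$, a compact set $S\subseteq L$, and a set $\mc W_i$ with such an operator $s$.
Let $Y$ be the span of $v_1,\dots,v_m$.
Then $Y+sY\subseteq E\otimes E'$ for a non-zero finite dimensional subspace $E'\subseteq\mc H'$.
We can identify $\mc H'$ with $E'\otimes\mc H''$ in such a way that $e\in E'$ corresponds to $e\otimes\eta$ for a fixed unit vector $\eta$.
Replacing $E$ by $E\otimes E'$ and $\mc H'$ by $\mc H''$, which only enlarges $L$, we may thus assume that $Y+sY\subseteq E\otimes\eta$.

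Identify $E\otimes\eta$ with $E$.
Let $g\in\GL(E)$ agree with $s$ on $Y$ and map the orthogonal complement of $Y$ in $E$ isometrically onto that of $sY$.
Then $\|g^{\pm1}\|\leq M$.
Apply Lemma \ref{l:scales}, and identify $\mc H'$ with $Z\otimes\mc H'''$ so that $\eta=\xi\otimes\eta'$ for a unit vector $\eta'$.
The group $L'=\GL(E\otimes Z)\otimes1$ belongs to $\mc L$ and contains both $L$ and $K\otimes1$.
The operators $a$ of the lemma satisfy
\[
\|a\otimes1\|<M+1\quad\text{and}\quad\|(a\otimes1)v_j-sv_j\|\leq\varepsilon\|v_j\|\quad(j\leq m).
\]
Hence $a\otimes1\in\mc W_i$ if $\varepsilon$ is small enough, and (\ref{e:K}) holds.

Let $A$ be given by Proposition \ref{p:baire}, and let $x\in\T^d$ and $s\in\GL(\mc H)$ be arbitrary.
Fix an integer $M\geq\|s^{\pm1}\|$.
For each $m$ choose $w_j\in Q$ with $\|sv_j-w_j\|<1/m$ for $j\leq m$.
Then (\ref{e:hit}) yields a time $t_m>m$ with $\operatorname{dist}(t_m\omega,\Z^d)<1/m$ and
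\[
\|\Phi_A(t_m,x)\|<M+1,\qquad\|\Phi_A(t_m,x)v_j-sv_j\|<2/m\quad(j\leq m).
\]
The operators $\Phi_A(t_m,x)$ are uniformly bounded and converge to $s$ on a dense set, and so they converge to $s$ on all of $\mc H$.
Finally, $\GL(\mc H)$ acts transitively on the non-zero vectors.
The forward orbit closure of $(x,v)$ with $v\neq0$ therefore contains $\{x\}\times\mc H$, and Remark \ref{r:fibre} completes the proof.
\end{proof}

\begin{rems}
(i) Two frequencies are necessary for the first assertion of Theorem \ref{t:linear}.
For a periodic equation the limits in question are strong limits of powers of the monodromy operator, and these commute with each other.

(ii) If $\mc H$ is complex, then maps with the property of Theorem \ref{t:linear} accumulate at every bounded skew-adjoint constant.
Indeed, by the spectral theorem such a constant is a norm limit of constants $A_b=(\partial_\omega b)b^{-1}$ with $b(x)=\sum_je^{2\pi i\langle k_j,x\rangle}P_j$, where the $P_j$ are finitely many orthogonal projections with sum $1$.
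If $A$ has the property, then so does $A_b+bAb^{-1}$, because its cocycle is $b(x+t\omega)\Phi_A(t,x)b(x)^{-1}$.
It remains to let $A$ tend to $0$.
\end{rems}

The isometries in Corollary \ref{c:discrete} have linear parts which differ from the identity by compact operators.
We close by showing that this cannot be achieved for the linear cocycle.
The argument adapts the use of weak compactness in Lomonosov's paper \cite{L}, and it covers finite dimensional spaces as well.

\begin{prop}
Let $f$ be a norm continuous cocycle over $(X,T)$ of invertible operators on a non-zero Hilbert space, and suppose that $f(x)-1$ is compact for every $x$.
Then there are $x\in X$ and $v\neq0$ for which $\{f(n,x)v:n\geq1\}$ is not dense.
\end{prop}

\begin{proof}
Assume the contrary.
Let $B$ be the closed ball of radius $1$ around a vector $v_0$ of norm $2$, equipped with the weak topology.
Given $(x,v)\in X\times B$, choose $n\geq1$ with $\|f(n,x)v-4v_0\|<1$.
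The map $(x',v')\mapsto(f(n,x')-1)v'$ is continuous from $X\times B$ into the norm topology, and $\|v'-v\|\leq2$ on $B$.
Hence $f(n,x')v'\in4B$ for all $(x',v')$ in a neighbourhood of $(x,v)$.
Since $X\times B$ is compact, finitely many values of $n$ suffice.
By linearity there are times $n_1<n_2<\cdots$ with bounded gaps so that $f(n_j,x)v_0\in4^jB$.
All vectors in $B$ have norm at least $1$, and the operators $f(x)^{\pm1}$ are uniformly bounded.
It follows that $\|f(n,x)v_0\|\to\infty$, which is a contradiction.
\end{proof}

\end{document}
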